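\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\hc}{\hat\chi}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Scaling of the Cubic-to-Trigonal Phase Transformation]{The Scaling Law of the Cubic-to-Trigonal Phase Transformation: Beyond the Order of Lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the energy scaling law of the geometrically linearized cubic-to-trigonal phase transformation for all affine Dirichlet data in the convex hull of its four wells. Away from the wells, the minimal energy is of order $\epsilon^{2/3}$ on three hyperbolic paraboloids, of order $\epsilon^{1/2}$ on the open faces of the hull, and of order $\epsilon^{6/11}$ everywhere else. The exponent is thus neither determined by the order of lamination of the data nor monotone in it. The lower bounds adapt the trilinear argument of \cite{RT} and combine it with a conservation law for twins.
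\end{abstract}

\maketitle

\section{Introduction}

In the cubic-to-trigonal phase transformation a cubic lattice is stretched along one of its four body diagonals. A well-known example is the R-phase of NiTi \cite{B}. In the geometrically linearized theory, R\"uland and Simon \cite{RS} showed that the stress-free states are simple laminates and \emph{crossing twins}. To our knowledge, the energy of the microstructures that displacement boundary conditions enforce in this model has not been determined.

For the cubic-to-tetragonal transformation, R\"uland and Tribuzio \cite{RT} proved the lower bounds $\epsilon^{2/3}$ and $\epsilon^{1/2}$ for data that are laminates of first and second order. Together with the model problems in \cite{RT21}, this suggests that data of lamination order $m$ cost $\epsilon^{2/(m+2)}$. In this article we find the scaling law of the trigonal transformation for all data. It does not follow this rule, and the exponent for generic data corresponds to the fractional order $m=\frac53$.

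\subsection{The model}
After subtracting a multiple of the identity and normalizing, the wells are the strains $e^{(\xi)}$ with $\xi\in K$, where
\[
e^{(\xi)}:=\frac12\begin{pmatrix}0&\xi_3&\xi_2\\ \xi_3&0&\xi_1\\ \xi_2&\xi_1&0\end{pmatrix},
\qquad K:=\{\xi\in\{\pm1\}^3:\ \xi_1\xi_2\xi_3=1\}.
\]
The convex hull $\T$ of $K$ is a tetrahedron. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $F\in\T$. We write the displacement as $e^{(F)}x+u(x)$ and study
\[
E_\epsilon(F):=\inf\Big\{\int_\Omega\big|e(\nabla u)+e^{(F)}-e^{(\chi)}\big|^2dx+\epsilon|D\chi|(\Omega):\ u\in H^1_0(\Omega;\R^3),\ \chi\in BV(\Omega;K)\Big\},
\]
where $e(\nabla u)$ is the symmetrized gradient. The average strains of crossing twins form the set
\[
\Sigma:=\{F\in\T:\ F_1=F_2F_3\ \text{ or }\ F_2=F_1F_3\ \text{ or }\ F_3=F_1F_2\}.
\]
It contains the edges of $\T$ and the austenite $F=0$, and it does not meet the open faces.

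\subsection{Lower bounds}
Our main result is the following.

\begin{thm}\label{thm:lower}
Let $F\in\T\setminus K$ and define $\beta$ as follows:
\begin{itemize}
\item[(i)] $\beta=\frac23$ if $F\in\Sigma$,
\item[(ii)] $\beta=\frac6{11}$ if $F\in\operatorname{int}\T\setminus\Sigma$,
\item[(iii)] $\beta=\frac12$ if $F\in\p\T\setminus\Sigma$.
\end{itemize}
There are $C,\epsilon_0>0$, depending on $\Omega$ and $F$, such that $E_\epsilon(F)\ge C^{-1}\epsilon^{\beta}$ for all $\epsilon\in(0,\epsilon_0)$.
\end{thm}

Part (i) is elementary. For (ii) and (iii) we start from the central idea of \cite{RT}, which builds on \cite{KKO}. A \emph{trilinear} expression in the phase indicator is positive at every point because of the boundary data. Yet it integrates to almost zero once each factor has been localized to its compatible frequencies.

In our setting these frequencies fill planes instead of lines, so resonant triples abound. The cancellation now comes from a Jacobian determinant. It shows that a configuration of low energy consists of parallel \emph{layers} of two different kinds of crossing twins, and this quickly leads to (iii).

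For (ii) we also have to find out what it costs to end a twin at the boundary of a layer. To this end we construct a flux that counts the twins of a given width. Its divergence is bounded \emph{linearly} by a local energy.

\subsection{Upper bounds}
All three exponents are sharp.

\begin{thm}\label{thm:upper}
Let $F$ and $\beta$ be as in Theorem \ref{thm:lower}. There is $C=C(\Omega,F)$ such that $E_\epsilon(F)\le C\epsilon^\beta$ for all $\epsilon\in(0,1)$.
\end{thm}

The table compares the result with the order of lamination (see Lemma \ref{lem:hull}).
\begin{center}
\begin{tabular}{l|c|c|c}
boundary datum & order $m$ & $2/(m+2)$ & true exponent\\ \hline
open edges & 1 & $2/3$ & $2/3$\\
$\Sigma\cap\operatorname{int}\T$ & 2 & $1/2$ & $2/3$\\
open faces & 2 & $1/2$ & $1/2$\\
$\operatorname{int}\T\setminus\Sigma$ & 3 & $2/5$ & $6/11$
\end{tabular}
\end{center}
In particular, the third order laminates are \emph{cheaper} than the second order laminates on the faces.

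The exponent $\frac6{11}$ arises as follows. At elastic energy $\mu^2$, the boundary condition limits the thickness of the layers to $\mu$. Inside a layer there are twins of some width $\ell$. We do not branch them towards the boundary of the layer. Instead we close them off in cells of size $\ell$, which are filled with much finer twins. These cells occupy the volume fraction $\ell/\mu$ and have energy density $(\epsilon/\ell)^{2/3}$. The balance
\[
\mu^2\sim\frac\epsilon\ell\sim\frac\ell\mu\Big(\frac\epsilon\ell\Big)^{2/3}
\]
gives $\ell\sim\mu^{5/3}$ and $\mu^2\sim\epsilon^{6/11}$. The cells need all four variants, so they are not available for data on a face.

\subsection{Relation to the results in the literature}
The exponent $\frac23$ and the branching construction go back to Kohn and M\"uller \cite{KM}; see \cite{CC,CM} for two wells with gauge invariance. For the tetragonal transformation, \cite{DM,CO09,CO12} prove rigidity and \cite{KKO} finds the nucleation barrier. Scaling laws for higher order laminates in model problems are obtained in \cite{RT21,MR,HMR}, and a $T_3$-structure of strains is treated in \cite{IKRTZ}.

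For the trigonal wells the closest works are \cite{RS}, which concerns exactly stress-free states, and \cite{R16}, which proves closeness to crossing twins in a reduced two-dimensional model. Both use that a two-valued sum $a(x)+b(y)$ depends on only one variable. Lemma \ref{lem:loc} is a quantitative form of this fact, and it balances elastic against surface energy as in \cite{CO09}. Our flux plays a role similar to that of the entropies in \cite{DKMO}.

The three wells on a face of $\T$ are equivalent to the tetragonal wells under a linear change of variables. Theorem \ref{thm:lower}(iii) is therefore the analogue of the main bound in \cite{RT}. It does not follow from that bound, because competitors may use the fourth well.

\subsection{Outline of the article}
Section \ref{sec:not} fixes the notation and describes the laminates. We prove Theorem \ref{thm:lower} in Section \ref{sec:lower} and Theorem \ref{thm:upper} in Section \ref{sec:upper}.

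\section{Notation and Preliminaries}\label{sec:not}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\Omega$ and $F$. The indices $i,j,k$ always form a permutation of $1,2,3$. Convolution in the variable $x_j$ alone is denoted by $*_j$. Given $F,u,\chi$, we set
\[
\gamma_k:=F_k+\p_iu_j+\p_ju_i,\qquad r:=(\p_1u_1,\p_2u_2,\p_3u_3,\gamma-\chi).
\]
The elastic energy is comparable to $\int|r|^2$. Since $\chi\in K$, we have $\chi_k=\chi_i\chi_j$. The problem is invariant under permutations of the coordinates.

\begin{defi}
Let $K^{(0)}:=K$. Let $K^{(m)}$ be the union of all segments $[\xi,\xi']$ with $\xi,\xi'\in K^{(m-1)}$ for which $e^{(\xi-\xi')}$ is a symmetrized tensor product. The points of $K^{(m)}\setminus K^{(m-1)}$ are the laminates of order $m$.
\end{defi}

\begin{lem}\label{lem:hull}
The set $K^{(1)}$ is the union of the edges of $\T$, while $K^{(2)}=\p\T\cup\Sigma$ and $K^{(3)}=\T$. If $F\in\T\setminus\Sigma$, then $|F_i|<1$ for all $i$, and $F$ lies strictly between two points of $\Sigma$ of the form
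\[
F^+=(s_1,s_1F_3,F_3),\qquad F^-=(s_2F_3,s_2,F_3),\qquad |s_1|=|s_2|\le1 .
\]
Moreover $|s_1|<1$ if $F\in\operatorname{int}\T$.
\end{lem}

\begin{proof}
The trace-free matrix $e^{(\xi)}$ is a symmetrized tensor product if and only if it is singular, that is, if some $\xi_i$ vanishes. We have $\T=\{\xi:\ 1+\sigma\cdot\xi\ge0\text{ for all }\sigma\in K\}$, and the sections $\{\xi_i=\pm1\}$ are the edges. For $|t|<1$ the section $\{\xi_3=t\}$ is the rectangle
\[
(\xi_1,\xi_2)=\alpha_1(1,t)+\alpha_2(t,1),\qquad|\alpha_1|+|\alpha_2|\le1 .
\]
Its vertices lie on edges of $\T$ and its sides lie on faces. Its diagonals are $\{\xi_2=\xi_1\xi_3\}$ and $\{\xi_1=\xi_2\xi_3\}$. All claims follow, with $s_n=(|\alpha_1|+|\alpha_2|)\sgn\alpha_n$.
\end{proof}

\section{The Lower Bound: Trilinear and Transport Estimates}\label{sec:lower}

\subsection{The elastic energy}
Throughout this section $u\in H^1_0(\Omega;\R^3)$ and $\chi\in BV(\Omega;K)$ satisfy
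\begin{equation}\label{eq:hyp}
\int_\Omega|r|^2dx\le\mu^2,\qquad|D\chi|(\Omega)\le P .
\end{equation}
Poincar\'e's inequality for $u_i$ in the direction $x_i$ gives $\|u\|_{L^2}\lesssim\mu$. We prove the following statement.

\begin{prop}\label{prop:main}
Let $\nu=1,\frac53,2$ in the cases (i), (ii), (iii), respectively. There are $c,\mu_0>0$ such that \eqref{eq:hyp} cannot hold with $\mu\le\mu_0$ and $P=c\mu^{-\nu}$.
\end{prop}

Theorem \ref{thm:lower} follows by taking $\mu=\epsilon^{1/(2+\nu)}$.

Case (i) is immediate. Mollify on the scale $M\mu$ in a fixed ball $B\Subset\Omega$. This gives
\[
1\lesssim\|\chi-F\|_{L^1(B)}\lesssim M\mu P+M^{-1}+\mu,
\]
which is false if $M$ is large and $c,\mu$ are small. From now on we assume $F\notin\Sigma$.

\subsection{Localization to planes}
The elastic energy confines the spectrum of $\chi_k$ to a neighbourhood of two coordinate planes. We need a local version of this with an error that is linear in the energy, so we argue in physical space. For a cube $Q$, let $2Q$ be the concentric cube of twice the side length.

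\begin{lem}\label{lem:loc}
Let $Q$ be an axis-parallel cube of side $2\ell$ with $2Q\subset\Omega$, and let $0<\rho\le\ell$. There is $\hc:Q\to\{\pm1\}^3$, and for each $k$ a partition of the $x_k$-interval into sets $S_{ij}$ and $S_{ji}$, such that $\hc_k$ is independent of $x_i$ whenever $x_k\in S_{ij}$, and
\[
\int_Q|\chi-\hc|\,dx\lesssim\rho|D\chi|(2Q)+\frac{\ell^2}{\rho^2}\int_{2Q}|r|^2dx .
\]
\end{lem}

\begin{proof}
Let $Q=(-1,1)^3$ and $k=1$, and work on a fixed plane $x_1=\text{const}$. Let $E$ be the integral of $|r|^2$ and $P_1$ the variation of $\chi_1$ over $(-2,2)^2$ in this plane. Mollifying within the plane on the scale $\rho$, we get
\[
\chi_1^\rho=A+B-r',\qquad A:=F_1+\p_3u_2^\rho,\quad B:=\p_2u_3^\rho,\quad r':=(\gamma_1-\chi_1)^\rho .
\]
Call $x_3$ good if the integral of $|r|^2$ over the strip $(-2,2)\times(x_3-\rho,x_3+\rho)$ is at most $c_0\rho^3$. Define good $x_2$ in the same way. The bad values have measure $\lesssim E/(c_0\rho^2)$. For good $x_3$,
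\[
\sup_{x_2}|r'|+\int_{-1}^1|\p_2A|\,dx_2\lesssim\rho^{-2}\int_{\text{strip}}|r|\lesssim c_0^{1/2}.
\]
The same bound holds for $\int|\p_3B|\,dx_3$ if $x_2$ is good. Fix $c_0$ so small that
\[
|\chi_1^\rho-A(0,x_3)-B(x_2,0)|\le\tfrac1{10}\quad\text{whenever $x_2$ and $x_3$ are good.}
\]

Since $|\chi_1^\rho|\le1$, the oscillations of $A(0,\cdot)$ and $B(\cdot,0)$ over the good values add up to at most $\frac{11}5$. Suppose, say, that the oscillation of $B$ is at most $\frac{11}{10}$. For each good $x_3$, the function $\chi_1^\rho$ then oscillates by at most $\frac{13}{10}$ over the good $x_2$. Hence $\chi_1$ takes only one value at those good $x_2$ where $|\chi_1-\chi_1^\rho|<\frac13$.

So $\chi_1$ agrees with a function of $x_3$ outside a set of area $\lesssim\rho P_1+E/\rho^2$. On each plane let $\hc_1$ be a best $\pm1$-valued approximation that depends on one variable, and integrate in $x_1$.
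\end{proof}

\subsection{The trilinear quantity}
For $0<L\le10^{-4}R$ and $R\le1$ we set
\[
\theta:=\mu/R+(\mu PR)^{2/3},\qquad\vartheta:=\theta^{1/6}.
\]

\begin{prop}[Layered structure]\label{prop:layers}
Assume that $\mu^2\le PR$ and that $R$, $\theta$ and $\mu/L$ are sufficiently small, depending on $\Omega$ and $F$. After a translation and a permutation of the coordinates, the following objects exist:
\begin{itemize}
\item $\hc$ and $S_{ij}$ as in Lemma \ref{lem:loc} on $Q=(-R,R)^3$,
\item functions $v_i$ that are independent of $x_i$,
\item an interval $T=(t_0-L,t_0+L)$ with $\Sl:=(-\frac R2,\frac R2)^2\times(t_0-300L,t_0+300L)\subset Q$.
\end{itemize}
With $a_{ij}:=1_{S_{ij}}(x_k)(\hc_k-F_k)$, they satisfy
\begin{itemize}
\item[(a)] $\fint_\Sl(|r|^2+|v|^2)\lesssim\mu^2$, $\ \fint_\Sl|u-v|\lesssim R\mu$ and $|D\chi|(\Sl)\lesssim P|\Sl|$,
\item[(b)] $\fint_\Sl(|\chi-\hc|+|\p_jv_i-a_{ij}|)\lesssim\vartheta$ for all $i\ne j$,
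\item[(c)] $|S_{32}\cap(-\frac R2,\frac R2)|\lesssim\vartheta R$,
\item[(d)] $|S_{12}\cap T|\gtrsim L$ and $|S_{21}\cap T|\gtrsim L$.
\end{itemize}
Given $g\geq0$ in $L^1(\Omega)$, one can also arrange that $\fint_\Sl g\lesssim\int_\Omega g$.
\end{prop}

\begin{proof}
\emph{Step 1: Localization.}
The domain contains $\gtrsim R^{-3}$ disjoint cubes of side $4R$. Choose one of them, $2Q$, on which the means of $|r|^2$, $|u|^2$, $|D\chi|$ and $g$ are bounded by a constant times their integrals over $\Omega$. Lemma \ref{lem:loc} with $\rho=(\mu^2R^2/P)^{1/3}$ gives $\fint_Q|\chi-\hc|\lesssim\theta$.

Let $\zeta=R^{-1}\zeta_1(\cdot/R)$, where $\zeta_1\in C_c^\infty(-1,1)$ is a probability density that is positive on $[-\frac12,\frac12]$. Write $\av\cdot_i$, $\av\cdot_{ij}$ and $\av\cdot$ for $\zeta$-averages in one, two and three variables. Put $v_i:=\av{u_i}_i$, so that $\fint_Q|u-v|\lesssim R\mu$. Integration by parts gives
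\begin{equation}\label{eq:means}
\p_jv_i=\av{\chi_k}_i-F_k+O(\theta),\qquad\av{\chi_k}_{ij}=F_k+O(\theta),
\end{equation}
with errors measured in the normalized $L^2(Q)$ norm. On $S_{ij}$ we have $\av{\hc_k}_i=\hc_k$, and on $S_{ji}$ we have $\av{\hc_k}_i=\av{\hc_k}_{ij}$. Therefore
\begin{equation}\label{eq:aij}
\p_jv_i=a_{ij}+O(\theta^{1/2}).
\end{equation}

\emph{Step 2: Cancellation and positivity.}
We use the Loomis--Whitney inequality
\[
\Big|\int f_1f_2f_3\Big|\le\prod_i\|f_i\|_{L^2(\R^2)}\qquad\text{for $f_i$ independent of $x_i$.}
\]
Since $\p_iv_i=0$,
\[
\p_2v_1\,\p_3v_2\,\p_1v_3+\p_3v_1\,\p_1v_2\,\p_2v_3=\det\nabla v=\dv(v_1\nabla v_2\times\nabla v_3).
\]
An integration by parts gives $|\av{\det\nabla v}|\lesssim\mu/R$. By \eqref{eq:aij} it follows that
\[
|\av{a_{12}a_{23}a_{31}+a_{13}a_{21}a_{32}}|\lesssim\theta^{1/2}.
\]
On the other hand, $\xi_k-F_k$ has the sign of $\xi_k$ for every $\xi\in K$, and $\xi_1\xi_2\xi_3=1$. Hence
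\[
(\xi_1-F_1)(\xi_2-F_2)(\xi_3-F_3)\ge\prod_k(1-|F_k|)>0\qquad\text{for all }\xi\in K .
\]
Moreover $\hc\in K$ outside a volume fraction $\lesssim\theta$. Writing $\zeta(S)=\int_S\zeta$, we conclude that
\[
\zeta(S_{12})\zeta(S_{23})\zeta(S_{31})+\zeta(S_{13})\zeta(S_{21})\zeta(S_{32})\lesssim\theta^{1/2}.
\]
So each of the two products has a factor that is $\lesssim\vartheta$. The two small sets are not complementary, so they share their first or their second index. After a permutation they are $S_{13},S_{23}$ or $S_{31},S_{32}$.

\emph{Step 3: The first alternative is impossible.}
Here $X\approx Y$ means $\av{|X-Y|}\lesssim\vartheta$. If $S_{13}$ and $S_{23}$ are small, then $\chi_3=\chi_1\chi_2$ is $\approx$ a function independent of $x_3$. Compare it with $\hc_3$ on a suitable plane $x_3=\text{const}$. This shows $\chi_3\approx h$, where $h$ depends on $x_2$ only or on $x_1$ only. In the first case \eqref{eq:means} yields
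\[
F_1\approx\av{\chi_2\chi_3}\approx\av{h\av{\chi_2}_{13}}\approx F_2F_3 .
\]
In the second case it yields $F_2\approx F_1F_3$. For small $\theta$ both contradict $F\notin\Sigma$. Thus $S_{31}$ and $S_{32}$ are small, which proves (c).

\emph{Step 4: Both kinds of layers occur.}
Let $m_n(x_3):=\av{\chi_n}_{12}$. If $x_3\in S_{12}$ and $x_1\notin S_{32}$, then $\hc_3$ is independent of $x_1$ and $\hc_1$ is independent of $x_2$. So the average of $\chi_2=\chi_1\chi_3$ factorizes, up to small errors. The same holds on $S_{21}$ with the indices $1,2$ exchanged. Using \eqref{eq:means} for $m_3$, we obtain
\begin{equation}\label{eq:layers}
\fint_{-R}^R\big(1_{S_{12}}|m_2-m_1F_3|+1_{S_{21}}|m_1-m_2F_3|\big)\,dx_3\lesssim\vartheta .
\end{equation}
Among $\gtrsim R/L$ disjoint horizontal slabs in $Q$ of height $600L$, choose one on which all the mean values bounded so far, including \eqref{eq:layers}, grow by at most a constant factor. This gives (a), (b) and the claim on $g$.

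Let $\zeta_T$ be the rescaling of $\zeta$ to $T$. Integration by parts gives $\int\zeta_Tm_n=F_n+O(\mu/L)$. Hence
\[
|F_2-F_1F_3|\lesssim|S_{21}\cap T|/L+\vartheta+\mu/L,
\]
and likewise with $1,2$ exchanged. This proves (d).
\end{proof}

Thus $\chi_3$ oscillates in $x_2$ on some horizontal layers and in $x_1$ on others. It remains to show that the change between the two is too expensive.

\subsection{A conservation law for twins}\label{sec:flux}
In this subsection lengths are measured in units of the width of the twins. Let $u,\chi$ be given on $(-200,200)^3$, let $0<\rho\le1$, and put
\[
\delta:=\rho|D\chi|\big((-200,200)^3\big)+\int_{(-200,200)^3}\big(\rho^{-2}|r|^2+|r|\big)\,dx .
\]
Here $\hc$ and $S_{ij}$ refer to Lemma \ref{lem:loc} on $(-100,100)^3$, so that $\|\chi-\hc\|_{L^1}\lesssim\delta$.

Let $\Box_n:=(-n,n)^2$ in the variables $(x_2,x_3)$. For an interval $I\subset(-1,1)$ of length $\kappa$, define
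\[
D_2(I,n):=\int_I\min_f\|\chi_1(x_1,\cdot)-f\|_{L^1(\Box_n)}\,dx_1,
\]
where $f$ ranges over the $\pm1$-valued functions of $x_3$. Define $D_3(I,n)$ in the same way with functions of $x_2$.

Fix an even probability density $\varphi\in C_c^\infty(-1,1)$, and let $\varphi_I$ be its rescaling to $I$. A bar denotes the $\varphi_I$-average in $x_1$. Fix also an even function $\eta_0\in C_c^\infty(-\frac12,\frac12)$, $\eta_0\neq0$, with mean zero, and let $\eta:=\eta_0*\eta_0$. We set
\[
V_I:=\eta*_2\overline{(\p_2u_1-\p_1u_2)},\qquad U_I:=\eta*_3\overline{(\p_3u_1-\p_1u_3)},\qquad\hat V:=\eta*_2\hc_3,\qquad\hat U:=\eta*_3\hc_2 .
\]
We omit $I$ when $I=(-1,1)$. The function $\hat V$ vanishes for $x_3\notin S_{12}$, and so it does not depend on $x_1$. Each statement below has a mirror image, obtained by exchanging the indices $2,3$ and the letters $V,U$.

\begin{lem}\label{lem:transport}
Let $5\le n\le100$.
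\begin{itemize}
\item[(i)] We have $\|V_I-\hat V\|_{L^1(\Box_{n-1})}\lesssim\kappa^{-2}\delta$. If $f(x_1,x_3)$ is optimal in $D_2(I,n)$, then
\[
\|\p_3V_I-\bar f\,\p_2V_I\|_{L^1(\Box_{n-1})}\lesssim\kappa^{-2}\big(\delta+D_2(I,n)\big).
\]
\item[(ii)] For $\zeta\in C_c^2(\Box_{100})$ and $m(x_1):=\int\zeta\gamma_1\,dx_2dx_3$, we have
\[
|m(s)-m(t)|\lesssim\|\zeta\|_{W^{1,1}}|s-t|+\|\zeta\|_{C^2}\,\delta\qquad\text{for }s,t\in(-1,1).
\]
\item[(iii)] Let $d:=\delta+D_2(I,5)+D_3(I,5)$. There is $\iota\in\{\pm1\}$ such that
\[
\|\chi_1-\iota\|_{L^1(I\times\Box_5)}\lesssim d,\qquad\|V_I-\iota U_I\|_{L^1(\Box_2)}\lesssim\kappa^{-2}d .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\omega:=\p_2u_1-\p_1u_2$. Then $\omega=\gamma_3-F_3-2\p_1u_2$ and $\p_3\omega=\p_2\gamma_2-\p_1\gamma_1$. Let $\varrho(x_3)$ be the integral of $|r|$ over $|x_1|<1$, $|x_2|<100$, so that $\int\varrho\lesssim\delta$. The kernels $\eta$ and $\eta'$ have compactly supported primitives, and $\p_2u_2$ is a component of $r$. Hence, up to pointwise errors $O(\kappa^{-2}\varrho(x_3))$,
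\begin{equation}\label{eq:V}
V_I=\eta*_2\bar\chi_3,\qquad\p_2V_I=\eta'*_2\bar\chi_3,\qquad\p_3V_I=\eta'*_2\bar\chi_2+\eta*_2\!\int\varphi_I'\chi_1\,dx_1 .
\end{equation}
The first identity gives the first claim. In the third, replace $\chi_1$ by $f$ and $\chi_2=\chi_1\chi_3$ by $f\hc_3$. The last term then vanishes. The other term becomes $\bar f\,\eta'*_2\hc_3$, because $\eta'*_2\hc_3$ is independent of $x_1$. This proves the second claim. The same proof applies with $\eta_0$ in place of $\eta$.

(ii) We have $\p_1\gamma_1=\p_2\gamma_2+\p_3\gamma_3-2\p_2\p_3u_1$, and therefore
\[
m'=-\int(\gamma_2\p_2\zeta+\gamma_3\p_3\zeta)-2g,\qquad g(x_1):=\int u_1\,\p_2\p_3\zeta .
\]
Since $\p_1u_1$ is a component of $r$, the oscillation of $g$ is $\lesssim\|\zeta\|_{C^2}\delta$. Testing the identity with $\varphi$ then shows $|g|\lesssim\|\zeta\|_{W^{1,1}}+\|\zeta\|_{C^2}\delta$. Now integrate from $s$ to $t$.

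(iii) By Fubini's theorem, $\chi_1$ is within $Cd$ in $L^1(I\times\Box_5)$ of a $\pm1$-valued function $\iota(x_1)$. Fix $\zeta\in C_c^2(\Box_5)$ with integral one. Then $\int_I|m-\iota|\lesssim d$. Suppose $m$ attained both $\frac12$ and $-\frac12$ on $I$. By (ii), either $\delta\gtrsim1$ or $|m|<\frac12$ on a subset of $I$ of measure $\gtrsim1$. In both cases $d\gtrsim1$, and the first claim is trivial. Otherwise $\iota(x_1)$ is constant outside a set of measure $\lesssim d$, and the first claim follows again.

Let $V^0,U^0$ be defined with $\eta_0$ in place of $\eta$. By (i), the functions $(\p_3-\iota\p_2)V^0$ and $(\p_3-\iota\p_2)U^0$ are $\lesssim\kappa^{-2}d$ in $L^1(\Box_4)$. As $\eta_0$ is even, the operators $\eta_0*_2$ and $\eta_0*_3$ agree on $V^0$ and on $U^0$ up to such errors. Using also $\chi_2=\chi_1\chi_3$, we get, with errors $\lesssim\kappa^{-2}d$ in $L^1(\Box_2)$,
\[
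V_I=\eta_0*_2V^0\approx\eta_0*_3V^0\approx\eta_0*_3\eta_0*_2\bar\chi_3\approx\iota\,\eta_0*_2U^0\approx\iota\,\eta_0*_3U^0=\iota U_I.\qedhere
\]
\end{proof}

Thus $V$ is transported where $D_2$ is small, $U$ is transported where $D_3$ is small, and the two agree up to sign where both are small. Lemma \ref{lem:loc} makes $\chi_1$ one-dimensional on each plane $x_1=\text{const}$, but the direction may change from plane to plane. The next lemma excludes this wherever twins are present.

\begin{lem}\label{lem:mix}
There is $a_0>0$ such that the following holds for $0<a\le a_0$. If $\delta+D_2(5)\le a^{25}$ and $|V|>a$ somewhere in $\Box_1$, then
\[
\min\{D_2(7),D_3(7)\}\le a^{-5}\delta .
\]
\end{lem}

\begin{proof}
\emph{Step 1: Preparations.}
By \eqref{eq:V} we have $|\nabla V|\lesssim1+\varrho(x_3)$. Passing through a nearby level $x_3$ with $\varrho(x_3)\lesssim1$, we find $|V(x)-V(x')|\lesssim|x-x'|+\delta^{1/2}$. So $|V|\ge a/2$ on a square in $\Box_2$ of side $\sim a$. Let $T$ be its $x_3$-side. Lemma \ref{lem:transport}(i) gives
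\begin{equation}\label{eq:active}
\|\hat V\|_{L^1(\Box_2)}\gtrsim a^3,\qquad|T\setminus S_{12}|\lesssim a^{-2}\delta .
\end{equation}

We will use two observations. First, for $20\le n\le100$,
\begin{equation}\label{eq:F1}
\kappa^{-2}\big(\delta+D_2(I,n)\big)\lesssim a^4\quad\Longrightarrow\quad\big|\{|x_3|<\tfrac n2-2\}\setminus S_{12}\big|\lesssim\kappa^{-2}a^{-3}\delta .
\end{equation}
Indeed, $\int_{-2}^2|V_I|\,dx_2\gtrsim a^3$ on some level $|x_3|<2$. Follow this interval along the characteristics in Lemma \ref{lem:transport}(i), whose speed is at most one. It follows that $\int_{|x_2|<n-1}|V_I|\,dx_2\gtrsim a^3$ on every level $|x_3|<\frac n2-2$. Since $\hat V=0$ outside $S_{12}$, this proves \eqref{eq:F1}.

Second, let $\alpha(x_1):=\int_{\Box_{100}}(|\chi-\hc|+|r|)$, so that $\int\alpha\lesssim\delta$. Suppose that $\hc_1=f(x_3)$ on the plane $x_1=s$ and $\hc_1=h(x_2)$ on the plane $x_1=t$. For $x_3\in S_{12}$, the function $\hc_3$ is the same on both planes. So
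\[
f(x_3)=h(x_2)\,\hc_2(s,x_2,x_3)\,\hc_2(t,x_2,x_3)
\]
for such $x_3$, outside a set of area $\lesssim\alpha(s)+\alpha(t)$. The right-hand side is independent of $x_3$, both for $x_2\in S_{13}$ and for $x_2\in S_{31}$. Hence, for every interval $T'\subset(-100,100)$,
\begin{equation}\label{eq:F2}
f\text{ is constant on }T'\text{ outside a set of measure}\lesssim\alpha(s)+\alpha(t)+|T'\setminus S_{12}| .
\end{equation}

Finally, fix a smooth probability density $\zeta_0$ with support in $(-21,21)$ that is positive on $[-20,20]$. Let $m(x_1):=\int\zeta_0(x_2)\zeta_0(x_3)\gamma_1\,dx_2dx_3$.

\emph{Step 2: The case $|m|\ge1-a^4$ on $(-1,1)$.}
Then $D_2(20)+D_3(20)\lesssim a^4$. By Lemma \ref{lem:transport}(i) and (iii) we also have $\|\hat U\|_{L^1(\Box_2)}\gtrsim a^3$. Apply \eqref{eq:F1} and its mirror image with $n=20$. They show that $(x_2,x_3)\in S_{13}\times S_{12}$ on $\Box_8$, outside an area $\lesssim a^{-3}\delta$. On that set $\hc_2\hc_3$ is independent of $x_1$.

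So $\chi_1$ is within $Ca^{-3}\delta$ in $L^1((-1,1)\times\Box_8)$ of a function independent of $x_1$. Comparing this function with $\hc_1$ on a suitable plane gives $\min\{D_2(8),D_3(8)\}\lesssim a^{-3}\delta$.

\emph{Step 3: The remaining case.}
By Lemma \ref{lem:transport}(ii) there is an interval $I$ of length $\kappa=a^6$ on which $|m|\le1-a^4/2$. Call $x_1\in I$ good if $\alpha(x_1)\le a^7$. We claim that the good values lie either all in $S_{23}$ or all in $S_{32}$.

Otherwise there are good $s,t$ as in \eqref{eq:F2}. By \eqref{eq:active}, $f$ is constant on $T$ outside a set of measure $\lesssim a^7$. Let $\tilde m$ be defined like $m$, with $\zeta_0(x_3)$ replaced by its rescaling to $T$. Then $|\tilde m(s)|\ge1-Ca^6$, and Lemma \ref{lem:transport}(ii) gives $|\tilde m(t)|\ge1-Ca^5$. But $\hc_1$ is independent of $x_3$ on the plane $x_1=t$, so $|\tilde m(t)-m(t)|\lesssim a^6$. This contradicts $|m(t)|\le1-a^4/2$ and proves the claim.

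Suppose the good values lie in $S_{23}$. Then $D_2(I,100)\lesssim a^{-7}\delta$, and \eqref{eq:F1} gives $|(-21,21)\setminus S_{12}|\lesssim a^{10}$. Pick a good $s$. Since $|m(s)|\le1-a^4/2$, the function $f=\hc_1(s,\cdot)$ takes each of its two values on a subset of $(-21,21)$ of measure $\gtrsim a^4$. By \eqref{eq:F2}, every $t\in S_{32}\cap(-1,1)$ then satisfies $\alpha(t)\gtrsim a^4$. These $t$ have measure $\lesssim a^{-4}\delta$, and so $D_2(100)\lesssim a^{-4}\delta$.

Suppose instead that the good values lie in $S_{32}$. Then $D_3(I,100)\lesssim a^{-7}\delta$. Together with $D_2(5)\le a^{25}$, Lemma \ref{lem:transport}(i) and (iii) on $I$ give $\|\hat V-\iota\hat U\|_{L^1(\Box_2)}\lesssim a^6$. Hence $\|\hat U\|_{L^1(\Box_2)}\gtrsim a^3$. The mirror image of the previous paragraph now gives $D_3(100)\lesssim a^{-4}\delta$.
\end{proof}

We can now define the flux. Let $\Phi(t):=\min\{(|t|-a)_+,1\}$. With $I=(-1,1)$, put
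\[
p:=F_1+\varphi*_2\varphi*_3\overline{\p_3u_2},\qquad q:=\varphi*_2\varphi*_3\overline{\p_2u_3},\qquad b:=\varphi*_2\bar\chi_1,\qquad\tilde b:=\varphi*_3\bar\chi_1 .
\]
In the $(x_2,x_3)$-plane consider the bounded vector fields
\[
J^A:=\cos\big(\tfrac\pi2q\big)\,\Phi(V)\,(-b,1),\qquad J^B:=\sin\big(\tfrac\pi2p\big)\,\Phi(U)\,(-1,\tilde b).
\]
The trigonometric weights give the two fields the same orientation where $\chi_1$ is constant. Define
\[
J^0:=\begin{cases}J^A&\text{if }D_2(7)\le a^{-5}\delta,\\ J^B&\text{if }D_3(7)\le a^{-5}\delta<D_2(7),\\0&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:flux}
For $0<a\le a_0$ we have, with norms in $L^1(\Box_1)$,
\[
\|\dv J^0\|\lesssim a^{-5}\delta,\qquad\|J^0-J^A\|\lesssim a^{-25}\big(\delta+D_2(5)\big),\qquad\|J^0-J^B\|\lesssim a^{-25}\big(\delta+D_3(5)\big).
\]
\end{prop}

\begin{proof}
We have $\|\p_2p\|+\|\p_3q\|\lesssim\delta$, and $p+q$ is a mollification of $\gamma_1$. So $\nabla q$, $\p_2b$ and $b-\bar f$ are $\lesssim\delta+D_2(5)$ in $L^1(\Box_1)$. With Lemma \ref{lem:transport}(i) and \eqref{eq:V}, this gives $\|\dv J^A\|\lesssim\delta+D_2(5)$. In the same way $\|\dv J^B\|\lesssim\delta+D_3(5)$. The first estimate follows.

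Let $d$ and $\iota$ be as in Lemma \ref{lem:transport}(iii). The functions $b$, $\tilde b$ and $p+q$ are within $Cd$ of $\iota$, and $\Phi(V)$ is within $Cd$ of $\Phi(U)$. Since $\sin(\frac\pi2(\iota-q))=\iota\cos(\frac\pi2q)$, we get $\|J^A-J^B\|\lesssim d$. This proves the second estimate when $J^0$ is $J^A$ or $J^B$.

In the third case of the definition, either $\delta+D_2(5)>a^{25}$ and the second estimate is trivial, or Lemma \ref{lem:mix} shows that $J^A=0$ on $\Box_1$. The third estimate is symmetric.
\end{proof}

\subsection{Proof of the lower bounds}
From here on, $\hc$ and $S_{ij}$ again refer to Proposition \ref{prop:layers}. For a kernel $g$ we write $g_w:=w^{-1}g(\cdot/w)$.

\begin{proof}[Proof of Proposition \ref{prop:main}, case (iii)]
Let $P=c\mu^{-2}$, $L=M\mu$ and $R=10^4L$. Then $\theta\lesssim M^{-1}+(cM)^{2/3}$, which is as small as we like if $M$ is large and then $c$ is small.

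Let $\sigma\in K$ be the well opposite to the face containing $F$, so that $\sigma\cdot F=-1$. Using $\sigma_i\sigma_j=\sigma_k$, we compute
\[
(\sigma\cdot\nabla)(\sigma\cdot u)=\sum_i\p_iu_i+\sigma\cdot(\gamma-F)=4\cdot1_{\{\chi=\sigma\}}+O(|r|).
\]
Integration over $\Omega$ gives $|\{\chi=\sigma\}|\lesssim\mu$. Apply Proposition \ref{prop:layers} with $g=1_{\{\chi=\sigma\}}$. By the identity above and (a), a translation by $t\sigma$ with $|t|\le2L$ changes $\sigma\cdot v$ by $\lesssim R\mu$ in the mean over $(-\frac R3,\frac R3)^2\times T$.

Let $w:=(R\mu/P)^{1/2}$, which is much smaller than $R$ for small $\mu$. By (a), (b) and (c), the function $\varphi_w*_2\p_2(\sigma\cdot v)$ equals
\[
h:=\sigma_11_{S_{12}}(x_3)(\chi_3-F_3)
\]
up to a mean error $\lesssim\vartheta+Pw$. Therefore
\[
\fint_{(-R/4,R/4)^2\times T}|h(x+t\sigma)-h(x)|\,dx\lesssim\vartheta+Pw+R\mu/w\lesssim\vartheta .
\]
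But $|h|\gtrsim1$ for $x_3\in S_{12}$, and $h=0$ for $x_3\in S_{21}$. By (d), the average of the left-hand side over $|t|\le2L$ is $\gtrsim1$. This is a contradiction for small $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}, case (ii)]
Let
\[
P=c\mu^{-5/3},\qquad R=\mu^{5/6},\qquad L=M\mu,\qquad w_0=\lambda/P .
\]
We choose $M$ large, $\lambda$ small, $c$ small and $\mu$ small, in this order. Then $\theta\lesssim\mu^{1/9}$, and Proposition \ref{prop:layers} applies.

\emph{Step 1: The flux on the scale $w$.}
Fix $w\in[w_0,L]$ and $a\le a_0$, and let $\rho:=(\mu^2w^2/P)^{1/3}\le w$. Take $|x_1|<R/4$ and $z\in w\mathbb{Z}^2$ within distance $2w$ of $(-\frac R4,\frac R4)\times T$. Apply Section \ref{sec:flux} to the function $w^{-1}u((x_1,z)+w\,\cdot)$, with parameter $\rho/w$. We denote the results by $\delta_z$, $D_{2,z}$ and $J^0_z$. In the original variables, the fields $V,q,J^A,J^B$ do not depend on $z$.

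By (a), (b) and (c), the mean values over $x_1$ and $z$ satisfy
\[
\operatorname{mean}\delta_z\lesssim\rho P+\frac{w^2\mu^2}{\rho^2}+\mu\lesssim(\mu Pw)^{2/3}=:\delta(w),\qquad\operatorname{mean}D_{2,z}(5)\lesssim\vartheta .
\]
Writing $u_3=v_3+(u_3-v_3)$, we also see that the mean of $|q|$ is $\lesssim\vartheta+R\mu/w$.

Let $(\zeta_z)$ be a smooth partition of unity subordinate to the squares $z+w\Box_1$, with $|\nabla\zeta_z|\lesssim1/w$. Put $J:=\sum_z\zeta_zJ_z^0$.

Let $z,z'$ be neighbours, and suppose $J_z^0$ is given by the first case of its definition. Then $D_{2,z'}(5)\le D_{2,z}(7)\le a^{-5}\delta_z$. By Proposition \ref{prop:flux}, the mean of $|J^0_z-J^0_{z'}|$ on the square around $z'$ is $\lesssim a^{-30}(\delta_z+\delta_{z'})$. The second case is symmetric, and if both fields vanish there is nothing to estimate. Since $\sum_z\nabla\zeta_z=0$, we obtain on $(-\frac R4,\frac R4)^2\times T$
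\begin{equation}\label{eq:J}
\fint|\p_2J_2+\p_3J_3|\lesssim a^{-30}\frac{\delta(w)}w,\qquad\fint|J_3-\Phi(V)|\lesssim a^{-25}\big(\delta(w)+\vartheta\big)+\frac{R\mu}w .
\end{equation}

\emph{Step 2: There are almost no twins of width $w$.}
Let $\mathcal J(x_3)$ and $\Theta(x_3)$ be the averages of $J_3$ and $\Phi(V)$ over $(x_1,x_2)$. We use a smooth weight on the scale $R$ that is supported in $(-\frac R4,\frac R4)^2$ and positive on $[-\frac R8,\frac R8]^2$. Note that
\[
\frac Lw\,\delta(w)=Mc\,(Pw)^{-1/3}.
\]
This identity is where the exponent $\frac53$ enters. Put $X(w):=Mc\,(Pw)^{-1/3}+\mu^{1/60}$. For small $\mu$, the quantities $\vartheta$, $L/R$ and $R\mu/w$ are at most $\mu^{1/60}$. So \eqref{eq:J} gives
\[
\int_T|\mathcal J'|\,dx_3+\fint_T|\mathcal J-\Theta|\,dx_3\lesssim a^{-30}X(w).
\]

For $x_3\in S_{21}$ we have $\eta_w*_2\hc_3=0$. Hence \eqref{eq:V}, (a) and (b) yield $\int_{S_{21}\cap T}\Theta\lesssim\vartheta L$. By (d), we have $|\mathcal J|\lesssim a^{-30}X(w)$ at some point of $T$, and hence on all of $T$. So $\fint_T\Theta\lesssim a^{-30}X(w)$.

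Let $\Sl_0:=(-\frac R{10},\frac R{10})^2\times T$. By Lemma \ref{lem:transport}(i), on each local box $V$ is within $C\delta_z$ of the bounded function $\eta_w*_2\chi_3$ in the mean. Choosing $a:=X(w)^{1/31}$, we conclude that
\[
\fint_{\Sl_0}|\eta_w*_2\chi_3|\lesssim a+a^{-30}X(w)\lesssim X(w)^{1/31}.
\]
This choice is admissible, because $X(w)\le Mc\lambda^{-1/3}+\mu^{1/60}$ is small.

\emph{Step 3: Summation over the scales.}
Let $G(s):=s^{-1}\int_0^s\eta$. This function is smooth and supported in $(-1,1)$, and $-w\p_wG_w=\eta_w$. Its integral is $\int_0^\infty\hat\eta(k)\,dk/k$. This is positive, since $\hat\eta=\hat\eta_0^2\ge0$, and we normalize $\eta_0$ so that it equals one. Then $G_{w_0}-G_L=\int_{w_0}^L\eta_w\,dw/w$, and therefore
\[
\fint_{\Sl_0}|\chi_3-G_L*_2\chi_3|\lesssim Pw_0+\int_{w_0}^LX(w)^{1/31}\,\frac{dw}w\lesssim\lambda+(Mc\lambda^{-1/3})^{1/31}+o(1)
\]
as $\mu\to0$.

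For $x_3\in S_{12}$, (b) allows us to replace $\chi_3-F_3$ by $\p_2v_1$. By (a), the mean of $|G_L*_2\p_2v_1|$ is $\lesssim\mu/L$. Together with (d), this gives
\[
1\lesssim\fint_{\Sl_0}1_{S_{12}}|\chi_3-F_3|\lesssim M^{-1}+\lambda+(Mc\lambda^{-1/3})^{1/31}+o(1).
\]
This contradicts the choice of the constants.
\end{proof}

\section{Upper-Bound Constructions: Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{Covering and branching}
For an open set $A$, let $\E(F,A)$ be the infimum defining $E_\epsilon(F)$ on $A$, plus $\epsilon\Per(A)$. Trivially $\E(F,A)\lesssim|A|+\epsilon\Per(A)$.

Suppose that $\bar u\in H^1_0(A)$ has bounded gradient and is affine on finitely many disjoint open sets $A_n\subset A$, with $e(\nabla\bar u)+e^{(F)}=e^{(F^n)}+z_n$ on $A_n$. Add a competitor for $\E(F^n,A_n)$ on each $A_n$, and take $\chi$ constant on the rest. This gives
\begin{equation}\label{eq:glue}
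\E(F,A)\lesssim\sum_n\big(\E(F^n,A_n)+|z_n|^2|A_n|\big)+\Big|A\setminus\bigcup_nA_n\Big|+\epsilon\Per(A).
\end{equation}

\begin{lem}\label{lem:cover}
Let $0<\lambda\le1$ and $\Lambda:=\operatorname{diag}(1,1,\lambda)$. Let $B$ be a parallelepiped such that $\Lambda^{-1}B$ has inradius and diameter comparable to one. Assume that $\E(F,sB)\lesssim|sB|\,g(s)$ for $s\ge\epsilon/\lambda$. Here $g$ is a sum of positive multiples of powers $s^{-\beta}$ with $\beta\le\frac34$, and $g(s)\gtrsim\epsilon/(\lambda s)$.

Let $A\subset A'$ be bounded, open and convex, and let $\Lambda^{-1}A'$ contain a ball of radius $t\ge\epsilon/\lambda$. Then $\E(F,A)\lesssim|A'|\,g(t)$. For $\lambda=t=1$ the same holds with $A=A'=\Omega$.
\end{lem}

\begin{proof}
Fill $A$ with maximal dyadic translates of $sB$, where $s=2^{-n}t\ge\epsilon/\lambda$. After applying $\Lambda^{-1}$, those with $s<t$ lie within distance $Cs$ of the boundary. So they cover a volume $\lesssim2^{-n}|A'|$. The uncovered volume and $\epsilon\Per(A)$ are both $\lesssim|A'|\epsilon/(\lambda t)$. Now use \eqref{eq:glue} and $\sum_n2^{-n}g(2^{-n}t)\lesssim g(t)$.
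\end{proof}

The next lemma is a version of the branching construction of \cite{KM}. We write $\nabla'=(\p_1,\p_2)$.

\begin{lem}\label{lem:branch}
Let $m\in[-1,1]$ and $B=(0,L)^2\times(0,t)$. Let $p\le L/100$ with $t/p\in\mathbb N$. There are $\psi\in W^{1,\infty}_0(B)$ and $f\in BV(B;\{\pm1\})$ with $|\nabla'\psi|\le\frac12$, $|\p_3\psi|\le2$ and
\[
\fint_B\big(|\nabla'\psi|^2+|m+\p_3\psi-f|^2\big)\lesssim(p/L)^2,\qquad|Df|(B)\lesssim|B|/p .
\]
\end{lem}

\begin{proof}
Let $p_n:=2^{-n}p$ and $d_n:=3^{-n}L/2$. Let $z_n(x_3)\ge0$ be the $p_n$-periodic sawtooth with slopes $\pm1-m$, with one tooth per period and with $z_n(0)=0$. Then $z_{n+1}\le z_n\le p_n/2$. Let $d$ be the distance of $(x_1,x_2)$ from the boundary of $(0,L)^2$, and let $N$ be the largest integer with $3(\frac32)^Np/L\le\frac12$.

For $0\le n<N$ put
\[
\psi:=\max\Big\{z_{n+1},\ z_n-p_n\frac{d_n-d}{d_n-d_{n+1}}\Big\},\qquad f:=m+\p_3\psi\qquad\text{on }\{d_{n+1}\le d\le d_n\}.
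\]
On $\{d\le d_N\}$ put $\psi:=z_Nd/d_N$ and $f:=m+z_N'$.

Generation $n$ has volume fraction $\lesssim3^{-n}$, and there $|\nabla'\psi|\le3(\frac32)^np/L$. It consists of convex cells, each the product of a trapezoid of inradius $\gtrsim d_n$ and an interval of length $p_n$. Each cell splits into boundedly many convex pieces on which $\psi$ is affine. The last region has volume fraction $\lesssim3^{-N}\lesssim(p/L)^2$. The estimates follow because $\sum3^{-n}(\frac94)^n$ and $\sum3^{-n}2^n$ converge. For later use we note that $p_N\gtrsim p^3/L^2$.
\end{proof}

\subsection{Crossing twins}
Let $F_2=F_1F_3$. We work in the coordinates $(x_1,y,x_3)$ with $y:=x_2+F_1x_3$, and we let $B$ be a box in these coordinates. Take $\psi,f$ from Lemma \ref{lem:branch} in these coordinates, with $m=F_1$. Then $X(x):=x+\psi(x)e_2$ is a uniformly bi-Lipschitz map of $B$ onto itself, and it fixes $\p B$.

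Given a function $Z$ with bounded gradient and $h\in BV(B;\{\pm1\})$, put
\begin{equation}\label{eq:cross}
u:=(Z\circ X+F_3\psi,\ \psi,\ 0),\qquad\chi:=\big(f,\ f\cdot(h\circ X),\ h\circ X\big)\in K .
\end{equation}
The Cartesian derivatives in $x_2$ and $x_3$ become $\p_y$ and $\p_3+F_1\p_y$. Hence
\[
\gamma_2=(\p_3Z)\circ X+\big(F_3+(\p_yZ)\circ X\big)\big(F_1+\p_3\psi+F_1\p_y\psi\big).
\]
Computing the other components in the same way, we find
\begin{equation}\label{eq:crosserr}
|r|\lesssim|\p_1\psi|+|\p_y\psi|+|F_1+\p_3\psi-f|+\big(|\p_1Z|+|\p_3Z|+|F_3+\p_yZ-h|\big)\circ X .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}, case (i)]
By symmetry we may assume $F_2=F_1F_3$. Let $B=(0,s)^3$ in the sheared coordinates. Take $Z,h$ from Lemma \ref{lem:branch} with $m=F_3$ and with the roles of $y$ and $x_3$ exchanged. Use the same period $p\sim\epsilon^{1/3}s^{2/3}$ for $Z$ and $\psi$. Then $u=0$ on $\p B$, and \eqref{eq:crosserr} gives
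\begin{equation}\label{eq:23}
\E(F,B)\lesssim|B|\big((p/s)^2+\epsilon/p\big)\lesssim|B|(\epsilon/s)^{2/3}\qquad\text{for }s\ge\epsilon .
\end{equation}
When $s/\epsilon$ is bounded, this is just the trivial bound. Lemma \ref{lem:cover} concludes the proof.
\end{proof}

\subsection{Ending twins without branching}
In a thin layer, \eqref{eq:23} would give the energy density $(\epsilon/t)^{2/3}$, where $t$ is the thickness. The fourth variant allows us to do better.

\begin{prop}\label{prop:slab}
Let $F_2=F_1F_3$ and $|F_1|<1$. Let $\epsilon\le t\le L$ and $B=\{(x_1,y,x_3)\in(0,L)^2\times(0,t)\}$. Then
\[
\E(F,B)\lesssim|B|\big((\epsilon/t)^{3/4}+(\epsilon/L)^{3/5}\big).
\]
\end{prop}

\begin{proof}
We may assume that $\epsilon/t$ is small. Choose $\ell\sim\min\{\epsilon^{1/4}t^{3/4},\epsilon^{2/5}L^{3/5}\}$ with $L/\ell\in\mathbb N$, and put $\tau:=(\epsilon/\ell)^{1/3}$. Then $\ell/t\lesssim\tau$ and $\ell/L\lesssim\tau^2$.

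Let $z(y)\ge0$ be the $\ell$-periodic sawtooth with slopes $\pm1-F_3$, with one tooth per period and with $z(0)=0$. For $0\le y\le\ell$ define
\begin{gather*}
Z_-:=(1-F_1^2)x_3+(F_1-F_3)y-2\ell,\qquad Z_+:=(1-F_1^2)(t-x_3)-(F_1+F_3)y-2\ell,\\
Z:=\big(\min\{z(y),\ Z_-,\ Z_+,\ \tau x_1,\ \tau(L-x_1)\}\big)_+ .
\end{gather*}
Extend $Z$ periodically in $y$. Then $Z\in W_0^{1,\infty}(B)$. The total strain of the displacement $Ze_1$ is
\[
(F_1,\pm F_1,\pm1)\ \text{ where }Z=z,\qquad(F_1,\pm1,\pm F_1)\ \text{ where }Z=Z_\mp,
\]
and it equals $F$ up to an error $O(\tau)$ elsewhere. All of these values lie in $\Sigma$.

We have $Z=z(y)$ on the core $B_0:=(d,L-d)^2\times(d',t-d')$, where $d:=\ell\lceil1/\tau\rceil$ and $d':=5\ell/(1-F_1^2)$. On $B_0$ we use \eqref{eq:cross}, with $h=F_3+z'$ and with a function $\psi$ of period $\sim\ell$ that vanishes on $\p B_0$. This does not change the trace $Ze_1$ on $\p B_0$. By \eqref{eq:crosserr}, the energy density on $B_0$ is $\lesssim(\ell/L)^2+\epsilon/\ell\lesssim\tau^3$.

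The set $B\setminus B_0$ has volume fraction $\lesssim\ell/t+\ell/(\tau L)\lesssim\tau$. It is a union of boxes, each contained in one period of $z$ and with all sides $\gtrsim\ell$. Each such box splits into boundedly many convex sets on which $Z$ is affine. We fill these sets using \eqref{eq:glue}, \eqref{eq:23} and Lemma \ref{lem:cover} with $\lambda=1$. The resulting energy density is $\lesssim(\epsilon/\ell)^{2/3}+\tau^2\lesssim\tau^2$.

Altogether $\E(F,B)\lesssim\tau^3|B|=|B|\,\epsilon/\ell$, which is the claim.
\end{proof}

\subsection{Final energy contribution}

\begin{proof}[Proof of Theorem \ref{thm:upper}, cases (ii) and (iii)]
By scaling and Lemma \ref{lem:cover}, it suffices to treat the cube $B=(0,1)^3$ and small $\epsilon$. Let $F^\pm$ be as in Lemma \ref{lem:hull}. Write $F^\pm=F+(\pm1-m)(\xi_1,\xi_2,0)$ with $|m|<1$. Take $\psi$ from Lemma \ref{lem:branch} with period $p\sim\epsilon^{\beta/2}$, and put $\bar u:=\psi\,(\xi_2,\xi_1,0)$.

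On each affine piece of generation $n<N$, the total strain is $F^+$ or $F^-$, up to an error $\lesssim(\frac32)^np$. Moreover $p_n\gtrsim p^3\gg\epsilon$. We apply Lemma \ref{lem:cover} to each piece, with $A'$ the cell containing it.

In case (iii) we use \eqref{eq:23} with $\lambda=1$ and $t\sim p_n$. Then \eqref{eq:glue} gives
\[
\E(F,B)\lesssim p^2+\sum_n3^{-n}\Big(\frac\epsilon{p_n}\Big)^{2/3}\lesssim p^2+\Big(\frac\epsilon p\Big)^{2/3}\sim\epsilon^{1/2}.
\]

In case (ii) we have $|F_1^+|<1$ and $|F_2^-|<1$. So Proposition \ref{prop:slab} applies to $F^+$, and it applies to $F^-$ after exchanging $x_1$ and $x_2$. We use it with $\lambda=p_n/d_n$ and $t\sim d_n$. This gives
\[
\E(F,B)\lesssim p^2+\sum_n3^{-n}\Big[\Big(\frac\epsilon{p_n}\Big)^{3/4}+\Big(\frac\epsilon{d_n}\Big)^{3/5}\Big]\lesssim p^2+\Big(\frac\epsilon p\Big)^{3/4}+\epsilon^{3/5}\sim\epsilon^{6/11}.\qedhere
\]
\end{proof}

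\begin{thebibliography}{IKRTZ}

\bibitem[B]{B} K.~Bhattacharya, \emph{Microstructure of Martensite}, Oxford University Press, 2003.

\bibitem[CO09]{CO09} A.~Capella and F.~Otto, A rigidity result for a perturbation of the geometrically linear three-well problem, \emph{Comm. Pure Appl. Math.} 62 (2009).

\bibitem[CO12]{CO12} A.~Capella and F.~Otto, A quantitative rigidity result for the cubic-to-tetragonal phase transition in the geometrically linear theory with interfacial energy, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142 (2012).

\bibitem[CC]{CC} A.~Chan and S.~Conti, Energy scaling and branched microstructures in a model for shape-memory alloys with $SO(2)$ invariance, \emph{Math. Models Methods Appl. Sci.} 25 (2015).

\bibitem[CM]{CM} S.~Conti and O.~Misiats, Scaling laws for linear-elastic two-variant martensitic phase transitions in general domains, arXiv:2611.04329.

\bibitem[DKMO]{DKMO} A.~DeSimone, R.~V.~Kohn, S.~M\"uller and F.~Otto, A compactness result in the gradient theory of phase transitions, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 131 (2001).

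\bibitem[DM]{DM} G.~Dolzmann and S.~M\"uller, The influence of surface energy on stress-free microstructures in shape memory alloys, \emph{Meccanica} 30 (1995).

\bibitem[HMR]{HMR} T.~Hofmann, L.~Machill and A.~R\"uland, On energy scaling laws for singular perturbation problems with three-well elastic $p$-energies without gauges, arXiv:2612.03823.

\bibitem[IKRTZ]{IKRTZ} R.~Indergand, D.~Kochmann, A.~R\"uland, A.~Tribuzio and C.~Zillinger, On a $T_3$-structure in geometrically linearized elasticity: qualitative and quantitative analysis and numerical simulations, arXiv:2408.13110.

\bibitem[KKO]{KKO} H.~Kn\"upfer, R.~V.~Kohn and F.~Otto, Nucleation barriers for the cubic-to-tetragonal phase transformation, \emph{Comm. Pure Appl. Math.} 66 (2013).

\bibitem[KM]{KM} R.~V.~Kohn and S.~M\"uller, Surface energy and microstructure in coherent phase transitions, \emph{Comm. Pure Appl. Math.} 47 (1994).

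\bibitem[MR]{MR} L.~Machill and A.~R\"uland, The energy scaling behaviour of singular perturbation models of staircase type in linearized elasticity for higher order laminates, preprint.

\bibitem[R16]{R16} A.~R\"uland, A rigidity result for a reduced model of a cubic-to-orthorhombic phase transition in the geometrically linear theory of elasticity, \emph{J. Elasticity} 123 (2016).

\bibitem[RS]{RS} A.~R\"uland and T.~M.~Simon, On rigidity for the four-well problem arising in the cubic-to-trigonal phase transformation, \emph{J. Elasticity} 153 (2023).

\bibitem[RT21]{RT21} A.~R\"uland and A.~Tribuzio, On the energy scaling behaviour of singular perturbation models with prescribed Dirichlet data involving higher order laminates, \emph{ESAIM Control Optim. Calc. Var.} 29 (2023).

\bibitem[RT]{RT} A.~R\"uland and A.~Tribuzio, On the scaling of the cubic-to-tetragonal phase transformation with displacement boundary conditions, arXiv:2306.05740.

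\end{thebibliography}

\end{document}
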